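# Admissible mod p representations are not extension full

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a p-adic reductive group and a coefficient field of characteristic p, Ext groups can be computed among admissible, locally admissible, or all smooth representations. The last two are known to agree for GL₂(ℚ_p) with fixed central character and for SL₂(ℚ_p), p ≥ 5. We show that they do not agree in general. Let F ≠ ℚ_p be a finite extension of ℚ_p. For GL₂(F) × GL₂(F), there are smooth 2-extensions between admissible representations that are not equivalent to any locally admissible 2-extension. For GLₙ(F), n ≥ 2, locally admissible representations are not even closed under extensions.

## 1. Introduction

Let $\mathcal G=\mathbf G(\mathbb Q_p)$, where $\mathbf G$ is a connected reductive group over $\mathbb Q_p$. By restriction of scalars this includes reductive groups over all finite extensions of $\mathbb Q_p$. Let $k$ be a perfect field of characteristic $p$, for instance a finite field or $\overline{\mathbb F}_p$. We assume that $k$ contains the residue fields of the local fields $F,F_1,F_2$ below. The prime $p$ is arbitrary.

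A smooth $k$-representation is *locally admissible* if each vector generates an admissible subrepresentation. There are exact full inclusions of abelian categories
$$\mathrm{adm}(\mathcal G)\subset \mathrm{ladm}(\mathcal G)\subset \mathrm{sm}(\mathcal G).$$
They induce comparison maps on Yoneda Ext groups, in particular
$$\varphi^i_{B,A}:\operatorname{Ext}^i_{\rm ladm}(B,A)\longrightarrow \operatorname{Ext}^i_{\rm sm}(B,A).$$
Following Coulembier and Mazorchuk [CM], a subcategory is *extension full* if all its comparison maps are bijective.

**Problem.** Are the maps $\varphi^i_{B,A}$ bijective, at least when $A$ and $B$ are admissible?

The problem goes back to Emerton [Em2, §3.7], whose spectral sequence for ordinary parts computes Ext in the locally admissible category.

### Previous results

- Admissible representations form a Serre subcategory of $\mathrm{sm}(\mathcal G)$ [Em1, Prop. 2.2.13]. This settles degrees $0$ and $1$ for admissible $A,B$.
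- For compact groups, $D^+(\mathrm{adm})\to D^+_{\rm adm}(\mathrm{sm})$ is an equivalence [SS, Remark 4.13]. Bhatia [Bh] extended this to unbounded complexes for compact groups without $p$-torsion.
- For $\mathrm{GL}_2(\mathbb Q_p)$ with fixed central character, Paškūnas [Pa2, Prop. 5.16] proved that injective locally admissible representations are injective as smooth representations. So all $\varphi^i$ are bijective. Kozioł [Ko, §3] proved the same for $\mathrm{SL}_2(\mathbb Q_p)$, $p\ge5$; see also [AS].
- For $\mathrm{GL}_2(F)$, Emerton and Paškūnas [EP] proved that these injectives are injective on a maximal compact subgroup. They deduced Emerton's conjecture on derived ordinary parts [Em2, Conj. 3.7.2] for this group.
- Hoff, Meier and Spieß [HMS] proved, for all $\mathcal G$, the variant of that conjecture in which derived functors are taken in the smooth category. The original conjecture would follow if locally admissible injectives were always injective as smooth representations.

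To my knowledge, no failure of the comparison was known.

### New results

The answer to the Problem is no, already in degree 2.

**Theorem A.** *Suppose the adjoint group of $\mathbf G$ has a direct factor $\operatorname{Res}_{F_1/\mathbb Q_p}\mathrm{PGL}_2\times \operatorname{Res}_{F_2/\mathbb Q_p}\mathrm{PGL}_2$ with $F_1,F_2\neq\mathbb Q_p$. An example is $\mathcal G=\mathrm{GL}_2(F_1)\times\mathrm{GL}_2(F_2)$.*

1. *There are an irreducible admissible $B$ and an admissible $A$ such that the cokernel of $\varphi^2_{B,A}$ has uncountable dimension. Hence neither $\mathrm{adm}(\mathcal G)$ nor $\mathrm{ladm}(\mathcal G)$ is extension full in $\mathrm{sm}(\mathcal G)$.*
2. *There is a two-term complex of smooth representations with admissible cohomology that is not isomorphic in $D(\mathrm{sm}(\mathcal G))$ to any complex of locally admissible representations.*

If $A$ is only locally admissible, the comparison fails in degree 1, and for many more groups.

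**Theorem B.** *Suppose $\mathbf G$ has a Levi subgroup, possibly $\mathbf G$ itself, whose adjoint group has a direct factor $\operatorname{Res}_{F/\mathbb Q_p}\mathrm{PGL}_2$ with $F\ne\mathbb Q_p$. Examples are $\mathrm{GL}_n(F)$ for $n\geq2$, and all split reductive groups over $F$ other than tori. Then there is an exact sequence of smooth representations*
$$0\to A^{\oplus\mathbb N}\to \mathcal E\to B\to0$$
*with $A,B$ admissible and $\mathcal E$ not locally admissible. Moreover, some injective object of $\mathrm{ladm}(\mathcal G)$ is not injective in $\mathrm{sm}(\mathcal G)$.*

The extensions we construct have trivial central character. So Paškūnas's theorem fails for $\mathrm{GL}_2(F)$ whenever $F\neq\mathbb Q_p$.

The following easier result shows that one factor would not suffice in Theorem A.

**Proposition C.** *For $\mathrm{PGL}_2(F)$, with $F$ arbitrary, $\mathrm{adm}$ is extension full in $\mathrm{sm}$. Also $\varphi^i_{B,A}$ is bijective for all $i$ if $A$ is admissible and $B$ is locally admissible.*

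Finally, two natural expectations for $\mathrm{GL}_n(F)$ are incompatible.

**Corollary D.** *Let $k$ be finite, $F\neq\mathbb Q_p$ and $n\ge4$. If Emerton's Conjecture 3.7.2 holds for $\mathrm{GL}_n(F)$, then $\varphi^2$ is not surjective for some pair of admissible representations of $\mathrm{GL}_n(F)$.*

We do not decide Conjecture 3.7.2, the case of $\mathrm{GL}_n(\mathbb Q_p)$ with $n\geq3$, or whether $A$ in Theorem A can be chosen irreducible.

### Method

For Proposition C we follow [CM, §3], where extension fullness is tested on a class of acyclic objects. In [CM, §§3–5], thick category $\mathcal O$ is also written as a union of truncations, and each Yoneda extension lies in a single truncation.

Here the test objects are admissible representations that are injective on compact open subgroups, constructed as in [Pa1, BP]. Theorems A and B use a bound given by a Hilbert–Samuel multiplicity, which loosely resembles the bound on the nilpotency order of the Cartan action in those truncations.

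By Schraen [Sc] and Wu [Wu], a supersingular representation of $\mathrm{GL}_2(F)$, $F\ne\mathbb Q_p$, needs infinitely many relations. We turn these relations into a sequence of extension classes. An admissible cover can kill only a finite-dimensional space of their combinations, because its multiplicity is finite. On a product of two groups, every infinite matrix then defines a smooth 2-extension. That extension is equivalent to a locally admissible one exactly when the matrix has finite rank (Theorem 6.2).

## 2. Preliminaries

Write $\mathbb N=\{1,2,\dots\}$. Let $k^{\mathbb N}$ be the space of all sequences, and $k^{(\mathbb N)}$ the subspace of finitely supported ones. We use the following standard facts about $p$-adic Lie groups.

**(2.1) Admissibility** [Em1, §2.2]. A smooth $Y$ is admissible if and only if $Y^H$ is finite-dimensional for one open pro-$p$ subgroup $H$. Admissibility is preserved by subquotients and extensions. Local admissibility is preserved by subquotients and direct sums.

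**(2.2) Compact groups.** If $L$ is compact, the space $C^\infty(L)$ of locally constant $k$-valued functions is admissible and injective in $\mathrm{sm}(L)$. Every admissible representation embeds in a finite power of it. An injective smooth representation of $L$ is the injective hull of its socle. This socle is finite-dimensional if the representation is admissible.

**(2.3) Dimension and multiplicity.** Fix a uniform open subgroup $H$, and let $\mathfrak m$ be the maximal ideal of $k[[H]]$. The graded ring $\operatorname{gr}_{\mathfrak m}k[[H]]$ is a polynomial ring [DDMS, Thm. 7.24], and the dual of an admissible representation is finitely generated over $k[[H]]$. So for admissible $Y\ne0$, the function $n\mapsto\dim_kY[\mathfrak m^n]$ is eventually a polynomial. Its degree $\operatorname{GK}(Y)$ is at most $\dim H$ and does not increase on subquotients.

If $\operatorname{GK}(Y)\le d$, let $e_d(Y)$ be $d!$ times the coefficient of $n^d$. This is a nonnegative integer, and it is positive if $\operatorname{GK}(Y)=d$. By the theory of good filtrations [LvO], $e_d$ is additive in short exact sequences.

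**(2.4) Finite presentation.** A smooth representation is *finitely presented* if it is the quotient of some $\operatorname{c-Ind}_H X$ by a finitely generated subrepresentation, with $H$ compact open and $X$ smooth and finite-dimensional.

If $Y$ is finitely generated and $Y/R$ is finitely presented, then $R$ is finitely generated. Indeed, $\operatorname{Hom}(Y/R,-)$ commutes with filtered colimits. So $Y/R'\to Y/R$ splits for some finitely generated $R'\subset R$, and then $R/R'$ is a quotient of $Y$.

**(2.5) Scalar extension and products.** An irreducible admissible $\pi$ has a finite-dimensional endomorphism algebra, because this algebra acts faithfully on $\pi^H\neq0$ for $H$ open pro-$p$. Hence $\pi\otimes_k\bar k$ has finite length. Since $k$ is perfect, an external tensor product of two irreducible admissible representations is semisimple of finite length [Bo, §12].

**(2.6) The group $\mathrm{PGL}_2$.** From now on $G=\mathrm{PGL}_2(F)$, where $F$ has uniformizer $\varpi$ and residue field $\mathbb F_q$. Put $K=\mathrm{PGL}_2(\mathcal O_F)$, let $I\subset K$ be the standard Iwahori subgroup, and set
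$$\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad N=I\sqcup I\Pi .$$
Then $\Pi^2=1$, $[K:I]=q+1$ and $G=K*_IN$ [Se, II.1]. So a smooth action of $G$ is the same as a pair of smooth actions of $K$ and $N$ that agree on $I$.

For an irreducible smooth representation $\sigma$ of $K$, let $T\in\operatorname{End}_G(\operatorname{c-Ind}_K^G\sigma)$ be the Hecke operator of Barthel and Livné [BL]. It is defined over $k$, is supported on $K\Pi K$, and has nonzero cokernel. We use the following theorem.

**Theorem 2.7** ([Wu, Thm. 1.1]; [Sc] for quadratic $F$). *If $F\ne\mathbb Q_p$ and $k$ is algebraically closed, then no irreducible quotient of $\operatorname{coker}T$ is finitely presented.*

## 3. Test objects

A *test object* is an admissible representation of $G$ whose restrictions to $K$, $N$ and $I$ are injective smooth representations. The next lemma is a version of the gluing construction of [Pa1, BP].

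**Lemma 3.1.** *Let $D_K$ and $D_N$ be admissible representations of $K$ and $N$. Let $D$ be a representation of $I$ with $I$-embeddings into both. Then there are a test object $\Omega$ and equivariant embeddings $D_K\to\Omega$ and $D_N\to\Omega$ that agree on $D$. In particular, every admissible representation of $G$ embeds in a test object.*

*Proof.* For large $a$, embed $D_K$ in $\Omega_K=C^\infty(K)^{2a}$ and $D_N$ in $\Omega_N=C^\infty(N)^{(q+1)a}$. Both $\Omega_K$ and $\Omega_N$ restrict to $C^\infty(I)^{2(q+1)a}$.

Write $\Omega_K|_I=J_K\oplus J'_K$ and $\Omega_N|_I=J_N\oplus J'_N$, where $J_K,J_N$ are injective hulls of $D$. The identity of $D$ extends to an isomorphism $J_K\cong J_N$. Counting multiplicities in the finite-dimensional socles gives $\operatorname{soc}J'_K\cong\operatorname{soc}J'_N$, so $J'_K\cong J'_N$.

Thus there is an $I$-isomorphism $\Omega_K\cong\Omega_N$ that is the identity on $D$. By (2.6) it glues the two actions to an action of $G$. For the last assertion, take $D=D_K=D_N$. ∎

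**Proof of Proposition C.** Let $\mathcal C$ be $\mathrm{adm}(G)$ or $\mathrm{ladm}(G)$. Let $B\in\mathcal C$, and let $A$ be admissible. By (2.1), a smooth extension of $B$ by $A$ lies in $\mathcal C$. So the comparison map is bijective in degrees $0$ and $1$.

Let $\Omega$ be a test object. The tree of the amalgam gives an exact sequence
$$0\to\operatorname{c-Ind}_I^GB\to\operatorname{c-Ind}_K^GB\oplus\operatorname{c-Ind}_N^GB\to B\to0 .$$
By Frobenius reciprocity, $\operatorname{Ext}^i_{\rm sm}(B,\Omega)=0$ for $i\ge2$.

We show by induction that $\operatorname{Ext}^i_{\mathcal C}(B,\Omega)=0$ for all $B\in\mathcal C$ and $i\ge2$. A class in this group is the boundary of some $y\in\operatorname{Ext}^{i-1}_{\mathcal C}(B',\Omega)$, for an exact sequence $0\to B'\to Y\to B\to0$ in $\mathcal C$. The map
$$\operatorname{Ext}^{i-1}(Y,\Omega)\to\operatorname{Ext}^{i-1}(B',\Omega)$$
is surjective in the smooth category. By the comparison in degree $i-1$ it is surjective in $\mathcal C$. So the boundary of $y$ is zero.

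Now embed $A$ in a test object $\Omega$. For $i\ge2$, in both categories,
$$\operatorname{Ext}^i(B,A)=\operatorname{coker}\big(\operatorname{Ext}^{i-1}(B,\Omega)\to\operatorname{Ext}^{i-1}(B,\Omega/A)\big).$$
Induction on $i$ finishes the proof. ∎

## 4. Infinitely many relations

From now on $F\ne\mathbb Q_p$. A *type* is a pair $(L,\sigma)$, where $L\in\{K,N\}$ and $\sigma$ is an irreducible smooth representation of $L$. There are finitely many types up to isomorphism, because $L$ has an open normal pro-$p$ subgroup.

**Lemma 4.1.** *For every type $(L,\sigma)$, the representation $\operatorname{c-Ind}_L^G\sigma$ has an irreducible admissible quotient that is not finitely presented.*

*Proof.* First let $L=K$. The nonzero representation $\operatorname{coker}T$ is generated by the image of $\sigma$, so it contains $\sigma$. Inside it put $D=D_N=\sigma+\Pi\sigma$, and let $D_K$ be the span of $KD$. Lemma 3.1 gives a $K$-embedding $\iota:D_K\to\Omega$ into a test object, and $\iota$ is $N$-equivariant on $D$.

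Let $h:\operatorname{c-Ind}_K^G\sigma\to\Omega$ be the nonzero map induced by $\iota|_\sigma$. For $v\in\sigma$, write $T(1\otimes v)=\sum g_j\Pi\otimes v_j$ with $g_j\in K$ and $v_j\in\sigma$. Then
$$h(T(1\otimes v))=\sum g_j\Pi\,\iota(v_j)=\iota\Big(\sum g_j\Pi v_j\Big)=0 .$$
So the image of $h$ is a nonzero, finitely generated, admissible quotient of $\operatorname{coker}T$. Let $\pi$ be an irreducible quotient of it. If $\pi$ were finitely presented, then so would be $\pi\otimes\bar k$. The latter has finite length by (2.5), so its irreducible quotients would be finitely presented. This contradicts Theorem 2.7.

Now let $L=N$. Irreducible smooth representations of $I$ are characters, so $\sigma|_I$ contains a character $\chi$. An irreducible quotient of $\operatorname{Ind}_I^K\chi$ also contains $\chi$. By the first case, some irreducible admissible $\pi$ that is not finitely presented contains $\chi$.

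If $\chi^\Pi\ne\chi$, then $\operatorname{Ind}_I^N\chi$ is irreducible. It is therefore isomorphic to $\sigma$ and embeds in $\pi$.

If $\chi^\Pi=\chi$, the involution $\Pi$ has an eigenvector in the $\chi$-eigenspace of each of $\sigma$ and $\pi$. So $\sigma$ is an extension of $\chi$ to a character of $N$, with $\Pi$ acting by a sign, and $\pi$ contains such an extension. Twisting $\pi$ by $(-1)^{\operatorname{val}\det}$ if necessary makes the signs agree. ∎

The next lemma filters the relations of a representation so that values can be prescribed freely on each new layer. Related uses of diagrams to study presentations appear in [Hu].

**Lemma 4.2.** *Let $(K_0,\sigma)$ be a type. Let $K_1$ be the other member of $\{K,N\}$, and let $K_n$ depend only on the parity of $n$. Put $V=\operatorname{c-Ind}_{K_0}^G\sigma$, and suppose $\pi=V/R$ is not finitely presented.*

*Then there are subrepresentations $0=R_0\subset R_1\subset\cdots$ with union $R$, finite-dimensional smooth $K_n$-representations $Z_n$, and $K_n$-maps $r_n:Z_n\to R_n/R_{n-1}$, such that:*

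1. *$Z_n\ne0$ for infinitely many $n$;*
2. *for every test object $\Omega$ and every $K_n$-map $\theta:Z_n\to\Omega$, there is a $G$-map $\psi:R/R_{n-1}\to\Omega$ with $\psi r_n=\theta$.*

*Proof.* **The filtration.** Define subspaces of $\pi$ by
$$X_{-1}=0,\qquad X_0=\sigma,\qquad X_n=\operatorname{span}(K_nX_{n-1}).$$
They are finite-dimensional and increasing, and $X_n$ is $K_n$-stable. Their union is $G$-stable, so it equals $\pi$.

Call a linear map from $X_n$ to a $G$-representation *good* if its restriction to $X_j$ is $K_j$-equivariant for every $j\le n$. The universal target of a good map is the smooth representation
$$V_n=(k[G]\otimes_kX_n)\big/\big\langle g\otimes x-1\otimes gx:\ j\le n,\ g\in K_j,\ x\in X_j\big\rangle_{k[G]} .$$
We have $V_0=V$, and the maps $V_{n-1}\to V_n$ are surjective.

The universal good maps combine to a map $\pi\to\varinjlim V_n$. It is equivariant for $K$ and $N$, hence for $G$. It is therefore surjective, and it is a section of the natural map $\varinjlim V_n\to\pi$. So $\varinjlim V_n=\pi$. Writing $V_n=V/R_n$, we get $\bigcup R_n=R$.

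**Proof of (1).** Put
$$Z_n=\ker\big(k[K_n]\otimes_{k[I]}(X_{n-1}/X_{n-2})\longrightarrow X_n/X_{n-2}\big).$$
Write $[x]\in V_{n-1}$ for the image of $x\in X_{n-1}$. An element $z\in Z_n$ is represented by a sum $\sum g_i\otimes x_i$ with $g_i\in K_n$, $x_i\in X_{n-1}$ and $\sum g_ix_i\in X_{n-2}$. Set
$$r_n(z)=\sum g_i[x_i]-\Big[\sum g_ix_i\Big]\in V_{n-1}.$$
The map $[\,\cdot\,]$ is $I$-equivariant, and it is $K_n$-equivariant on $X_{n-2}$. So $r_n$ is well defined and $K_n$-equivariant. Its image maps to zero in $V_n$.

Conversely, modulo the $G$-subrepresentation generated by $r_n(Z_n)$, the rule $\sum g_ix_i\mapsto\sum g_i[x_i]$ is a well-defined good map on $X_n$ extending $[\,\cdot\,]$. So $r_n(Z_n)$ generates $R_n/R_{n-1}$. Every $R_n$ is therefore finitely generated. Since $R$ is not, (1) follows.

**Proof of (2).** Since $\Omega|_{K_n}$ is injective, $\theta$ extends to $k[K_n]\otimes_{k[I]}(X_{n-1}/X_{n-2})$. This extension corresponds to an $I$-map $X_{n-1}/X_{n-2}\to\Omega$. Since $\Omega|_I$ is injective, we obtain an $I$-map $f:\pi\to\Omega$ such that
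$$f(X_{n-2})=0,\qquad \theta(z)=\sum g_if(x_i)\quad\text{for } z\in Z_n \text{ as above}.$$

On $E=\Omega\oplus\pi$, let $K_{n-1}$ act diagonally and let $g\in K_n$ act by
$$g*(\omega,x)=\big(g\omega+gf(x)-f(gx),\ gx\big).$$
This is the conjugate of the diagonal action by the $I$-automorphism $(\omega,x)\mapsto(\omega+f(x),x)$. The two actions agree on $I$, so $E$ becomes a $G$-extension of $\pi$ by $\Omega$.

The map $x\mapsto(0,x)$ is good on $X_{n-1}$, because $f(X_{n-2})=0$. It induces a $G$-map $V_{n-1}\to E$ over $\pi$. This restricts to a map $\psi:R/R_{n-1}\to\Omega$, and
$$\psi(r_n(z))=\sum g_if(x_i)-f\Big(\sum g_ix_i\Big)=\theta(z).\qquad∎$$

Both main theorems rest on the following proposition.

**Proposition 4.3.** *There exist an exact sequence $0\to R\to V\to\pi\to0$ of smooth $G$-representations, with $V$ finitely generated and $\pi$ irreducible admissible, a test object $\Omega$, and $G$-maps $\psi_j:R\to\Omega$ for $j\in\mathbb N$, with the following properties.*

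*(a) Every element of $R$ is killed by all but finitely many $\psi_j$. Hence $\psi_a=\sum_j a_j\psi_j$ is defined for every $a\in k^{\mathbb N}$.*

*(b) If $R'\subset R$ is a subrepresentation and $V/R'$ is admissible, then $\{a\in k^{\mathbb N}:\psi_a(R')=0\}$ is finite-dimensional.*

*Proof.* For a type $(L,\sigma)$, let $\delta(L,\sigma)$ be the maximum of $\operatorname{GK}(W)$ over the nonzero admissible quotients $W$ of $\operatorname{c-Ind}_L^G\sigma$. This maximum exists by Lemma 4.1 and (2.3).

Choose a type $(K_0,\sigma)$ for which $\delta$ is **minimal**. Put $V=\operatorname{c-Ind}_{K_0}^G\sigma$, take $\pi=V/R$ as in Lemma 4.1, and apply Lemma 4.2.

There are finitely many types, and infinitely many $Z_n$ are nonzero. So there are a type $(L',\sigma')$ and integers $n_1<n_2<\cdots$ such that $K_{n_j}=L'$ and $\sigma'$ embeds in $Z_{n_j}$ for all $j$.

Put $d=\delta(L',\sigma')$. Choose a nonzero admissible quotient $\tau$ of $\operatorname{c-Ind}_{L'}^G\sigma'$ with $\operatorname{GK}(\tau)=d$, and embed $\tau$ in a test object $\Omega$. The embedding $\sigma'\subset\tau\subset\Omega$ extends to an $L'$-map $Z_{n_j}\to\Omega$. Since $\sigma'$ generates $\tau$, Lemma 4.2(2) gives $G$-maps $\psi_j:R\to\Omega$ with
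$$\psi_j(R_{n_j-1})=0,\qquad \psi_j(R_{n_j})\supset\tau. \tag{4.1}$$
This proves (a).

Let $W=V/R'$ be as in (b), and let $W_n$ be the image of $R_n$ in $W$. By the minimal choice of the type,
$$\operatorname{GK}(W)\le\delta(K_0,\sigma)\le d .$$
So $e_d$ is defined and additive on the subquotients of $W$.

Suppose $a\ne0$ and $\psi_a(R')=0$. Let $j$ be the least index with $a_j\ne0$. By (4.1), $\psi_a$ agrees with $a_j\psi_j$ on $R_{n_j}$. It therefore induces a map $W_{n_j}/W_{n_j-1}\to\Omega$ whose image contains $\tau$. Hence
$$e_d(W_{n_j}/W_{n_j-1})\ge e_d(\tau)\ge1 .$$
By additivity, at most $e_d(W)$ indices $j$ arise in this way. Projection to these coordinates is injective on the space in (b). So that space has dimension at most $e_d(W)$. ∎

## 5. Proof of Theorem B

Let $Q=MU$ be a parabolic subgroup of $\mathcal G$ whose Levi factor $M$ is as in the theorem. Let $\bar U$ be the opposite unipotent radical. The projection $\rho:M\to G$ is open and kills the centre. Its image contains the image of $\mathrm{SL}_2(F)$, so it has finite index. Thus inflation along $\rho$ preserves finite generation, and it preserves and reflects admissibility.

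Take the data of Proposition 4.3. By (a), the $\psi_j$ define a map $R\to\Omega^{\oplus\mathbb N}$. Pushing out along it gives
$$0\to\Omega^{\oplus\mathbb N}\to E\to\pi\to0 .$$
The image of $V$ in $E$ is $V/R'$, where $R'=\bigcap_j\ker\psi_j$. Every $\psi_a$ kills $R'$, so $V/R'$ is not admissible by (b). Since $V/R'$ is finitely generated over $M$, there is $e\in E$ such that $k[M]e$ is not admissible.

Parabolic induction is exact, preserves admissibility and commutes with direct sums [Em1, §4.1]. We obtain
$$0\to(\operatorname{Ind}_Q^{\mathcal G}\Omega)^{\oplus\mathbb N}\to\mathcal E\to\operatorname{Ind}_Q^{\mathcal G}\pi\to0,\qquad \mathcal E=\operatorname{Ind}_Q^{\mathcal G}E .$$
Put $A=\operatorname{Ind}_Q^{\mathcal G}\Omega$ and $B=\operatorname{Ind}_Q^{\mathcal G}\pi$. We show that $\mathcal E$ is not locally admissible.

Choose an open pro-$p$ subgroup $H=U_0M_0\bar U_0$ of $\mathcal G$ with an Iwahori decomposition. For $x\in E$ and a compact open subgroup $\Gamma\subset\bar U$, let $\phi_{x,\Gamma}\in\mathcal E$ be the function supported on $Q\Gamma$ with value $x$ on $\Gamma$. These functions have two properties:

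- $m\phi_{x,\Gamma}=\phi_{mx,\,m\Gamma m^{-1}}$ for $m\in M$;
- if $\Gamma'\subset\Gamma$, then $\phi_{x,\Gamma}$ is a sum of translates of $\phi_{x,\Gamma'}$.

Given $m\in M$, choose a central $z\in M$ such that $zm$ conjugates $\bar U_0$ into itself. Since $z$ acts trivially on $E$, the two properties give
$$\phi_{me,\bar U_0}\in k[\mathcal G]\,\phi_{e,\bar U_0}.$$
So $x\mapsto\phi_{x,\bar U_0}$ embeds $(k[M]e)^{M_0}$ into $(k[\mathcal G]\phi_{e,\bar U_0})^H$. The former space is infinite-dimensional by (2.1). Hence $\mathcal E$ is not locally admissible.

Finally, $\mathrm{ladm}(\mathcal G)$ has enough injectives [Em2, §2.1]. Embed $A^{\oplus\mathbb N}$ in such an injective $J$. If $J$ were injective in $\mathrm{sm}(\mathcal G)$, this embedding would extend to a map $\mathcal E\to J$. Then $\mathcal E$ would embed in the locally admissible representation $J\oplus B$, a contradiction. ∎

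## 6. Proof of Theorem A

### 6.1. Admissible covers for one factor

Keep the data of Proposition 4.3. Let $S=\mathrm{SL}_2(F)$, and let $k[S]$ be its abstract group algebra. The map $S\to G$ is open and its image has finite index.

Let $W$ be a finitely generated admissible representation of $S$ with an $S$-surjection $W\to\pi$. Choose elements $(w_s,v_s)\in W\times_\pi V$, $1\le s\le m$, such that the $w_s$ generate $W$ and the $v_s$ generate $V$ over $k[S]$. Choose a free resolution
$$\cdots\to P_1\xrightarrow{\ \partial\ }P_0=k[S]^m\to W\to0$$
in which the basis vector $b_s$ of $P_0$ maps to $w_s$. Define $\alpha_0:P_0\twoheadrightarrow V$ by $b_s\mapsto v_s$, and put $\alpha=\alpha_0\partial:P_1\to R$. Then $(\alpha,\alpha_0)$ is a chain map $P_\bullet\to[R\to V]$ lifting $W\to\pi$.

The full linear dual $\Omega^*$ is a right $k[S]$-module. Put
$$\Xi=\ker\big(\Omega^*\otimes_{k[S]}P_1\to\Omega^*\otimes_{k[S]}P_0\big).$$
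For $\xi=\sum_t\ell_t\otimes y_t\in\Xi$ and $j\in\mathbb N$, set
$$\xi_j=\sum_t\ell_t\big(\psi_j\alpha(y_t)\big).$$
By Proposition 4.3(a), the sequence $(\xi_j)_j$ is finitely supported. Let $\Lambda\subset k^{(\mathbb N)}$ be the space of all these sequences.

**Lemma 6.1.** *The subspace $\Lambda$ has finite codimension in $k^{(\mathbb N)}$.*

*Proof.* We show that its annihilator $\Lambda^\perp\subset k^{\mathbb N}$ is finite-dimensional.

If $a\in\Lambda^\perp$, the functional $\ell\otimes y\mapsto\ell(\psi_a\alpha(y))$ vanishes on $\Xi$. It is therefore the pullback of a functional on $\Omega^*\otimes_{k[S]}P_0$. Equivalently, there is a $k[S]$-map $\beta:P_0\to\Omega^{**}$ with
$$\beta\partial=\psi_a\alpha. \tag{6.1}$$
It suffices to show that the pairs $(a,\beta)$ satisfying (6.1) form a finite-dimensional space.

First we bound $\beta$. Choose a compact open subgroup $H\subset S$ fixing all $w_s$ and $v_s$. For $h\in H$ we can write $(h-1)b_s=\partial y$, and then $\alpha(y)=(h-1)v_s=0$. So $\beta(b_s)\in(\Omega^{**})^H$.

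Let $h_1,\dots,h_r$ generate $H$ topologically. Then $\Omega^H$ is the kernel of $(h_i-1)_i:\Omega\to\Omega^r$. Double duality is exact, so $(\Omega^{**})^H\subset(\Omega^H)^{**}$, which is finite-dimensional. Thus the maps $\beta$ that occur lie in a finite-dimensional space.

It remains to bound the pairs with $\beta=0$. For such a pair, $\psi_a$ kills $\alpha(P_1)$. It therefore kills the $G$-subrepresentation $R'\subset R$ generated by $\alpha(P_1)$. As a representation of $S$, $V/R'$ is a quotient of $P_0/\partial P_1=W$. So $V/R'$ is admissible, and Proposition 4.3(b) applies. ∎

### 6.2. The rank criterion

Let $\mathcal G$ be as in Theorem A. Put $G_\nu=\mathrm{PGL}_2(F_\nu)$ and $S_\nu=\mathrm{SL}_2(F_\nu)$ for $\nu=1,2$. The simply connected cover of the derived group and the adjoint quotient give maps
$$S_1\times S_2\longrightarrow\mathcal G\xrightarrow{\ \rho\ }G_1\times G_2$$
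whose composite is the natural map. The map $\rho$ is open, and its image is normal of finite index.

We need one observation:

**(∗)** *The restriction to $S_\nu$ of a locally admissible representation $Y$ of $\mathcal G$ is locally admissible.*

To see this, let $C_\nu\subset\mathcal G$ be the centralizer of the image of $S_\nu$. The map $S_\nu\times C_\nu\to\mathcal G$ is open, since it is surjective on Lie algebras. A vector $y\in Y$ is fixed by a compact open subgroup $H'\subset C_\nu$, and $H'$ then fixes all of $k[S_\nu]y$. So for compact open $H\subset S_\nu$, the space $(k[S_\nu]y)^H$ lies in the finite-dimensional space $(k[\mathcal G]y)^{HH'}$.

Apply Proposition 4.3 to each $G_\nu$, and write the data as $R^\nu,V^\nu,\pi^\nu,\Omega^\nu,\psi^\nu_j$. Through $\rho$, the representations
$$B_0=\pi^1\otimes\pi^2,\qquad A=\Omega^1\otimes\Omega^2$$
are admissible representations of $\mathcal G$. The tensor product of the complexes $[R^\nu\to V^\nu]$ gives an exact sequence of smooth representations
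$$0\to R^1\otimes R^2\to(V^1\otimes R^2)\oplus(R^1\otimes V^2)\to V^1\otimes V^2\to B_0\to0. \tag{6.2}$$

For an arbitrary matrix $c=(c_{ij})\in k^{\mathbb N\times\mathbb N}$, define
$$\Psi_c=\sum_{i,j}c_{ij}\,\psi^1_i\otimes\psi^2_j:\ R^1\otimes R^2\to A .$$
This sum is finite on each vector. Let $\varepsilon(c)\in\operatorname{Ext}^2_{\rm sm}(B_0,A)$ be the pushout of (6.2) along $\Psi_c$. The map $\varepsilon$ is linear.

**Theorem 6.2.** *The following are equivalent.*

1. *The matrix $c$ has finite rank.*
2. *The class $\varepsilon(c)$ comes from $\operatorname{Ext}^2_{\rm adm}(B_0,A)$.*
3. *The class $\varepsilon(c)$ comes from $\operatorname{Ext}^2_{\rm ladm}(B_0,A)$.*

*Proof.* (1)⇒(2). By linearity we may assume $c_{ij}=a_ia'_j$. Let $E^1$ be the pushout of $V^1$ along $\psi^1_a$, and $E^2$ the pushout of $V^2$ along $\psi^2_{a'}$. Each $E^\nu$ is an extension of $\pi^\nu$ by $\Omega^\nu$, so it is admissible. The tensor product of the complexes $[\Omega^\nu\to E^\nu]$ represents $\varepsilon(c)$.

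(2)⇒(3) is clear.

(3)⇒(1). Suppose $\varepsilon(c)$ is represented by
$$0\to A\to X\to Y\to B_0\to0$$
with $X,Y$ locally admissible. Then the pullback of $\varepsilon(c)$ along $Y\to B_0$ is zero.

*Step 1: replace $Y$ by a tensor product.* Choose nonzero generators $u_1,\dots,u_m$ of $\pi^1$ over $k[S_1]$, and nonzero generators $u'_1,\dots,u'_{m'}$ of $\pi^2$ over $k[S_2]$. Lift each $u_s\otimes u'_t$ to $y_{st}\in Y$. Let $W^1$ and $W^2$ be the images of
$$k[S_1]^m\to Y^{m'},\quad(\lambda_s)\mapsto\Big(\sum_s\lambda_sy_{st}\Big)_t,$$
$$k[S_2]^{m'}\to Y^{m},\quad(\mu_t)\mapsto\Big(\sum_t\mu_ty_{st}\Big)_s .$$
By (∗), $W^\nu$ is a finitely generated admissible representation of $S_\nu$.

The actions of $S_1$ and $S_2$ commute. So the rule $(\lambda_s)\otimes(\mu_t)\mapsto\sum_{s,t}\lambda_s\mu_ty_{st}$ descends to an $S_1\times S_2$-map $W^1\otimes W^2\to Y$.

If $(\lambda_s)$ maps to zero in $W^1$, then $(\sum_s\lambda_su_s)\otimes u'_t=0$ in $B_0$, so $\sum_s\lambda_su_s=0$. This gives a surjection $W^1\to\pi^1$. In the same way we get a surjection $W^2\to\pi^2$. Their tensor product is the composite $W^1\otimes W^2\to Y\to B_0$.

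Hence the pullback of $\varepsilon(c)$ to $W^1\otimes W^2$ is zero in $\operatorname{Ext}^2$ over the abstract algebra $k[S_1]\otimes k[S_2]$.

*Step 2: evaluate the pullback on cycles.* Apply §6.1 to $W^\nu\to\pi^\nu$, obtaining $P^\nu_\bullet$, $\alpha^\nu$, $\Xi^\nu$ and $\Lambda^\nu$. The complex $P^1_\bullet\otimes P^2_\bullet$ is a free resolution of $W^1\otimes W^2$. The tensor product of the two chain maps sends it to (6.2). So, up to sign, the pulled-back class is represented by the 2-cocycle that equals $\Psi_c\circ(\alpha^1\otimes\alpha^2)$ on $P^1_1\otimes P^2_1$ and vanishes on the other two summands.

By Step 1 this cocycle is a coboundary. So there are equivariant maps $\gamma:P^1_0\otimes P^2_1\to A$ and $\gamma':P^1_1\otimes P^2_0\to A$ with
$$\Psi_c\circ(\alpha^1\otimes\alpha^2)=\gamma\circ(\partial\otimes1)+\gamma'\circ(1\otimes\partial). \tag{6.3}$$

Any equivariant map $\Phi:P^1_1\otimes P^2_1\to\Omega^1\otimes\Omega^2$ defines a bilinear form on
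$$\big((\Omega^1)^*\otimes_{k[S_1]}P^1_1\big)\times\big((\Omega^2)^*\otimes_{k[S_2]}P^2_1\big)$$
by $(\ell\otimes y,\ \ell'\otimes y')\mapsto(\ell\otimes\ell')(\Phi(y\otimes y'))$.

Evaluate the forms attached to (6.3) at $(\xi,\eta)\in\Xi^1\times\Xi^2$. Both terms on the right give zero, because $\xi$ and $\eta$ are killed by $1\otimes\partial$. The left side therefore gives
$$\sum_{i,j}c_{ij}\,\xi_i\,\eta_j=0 .$$
So the bilinear form $c$ on $k^{(\mathbb N)}\times k^{(\mathbb N)}$ vanishes on $\Lambda^1\times\Lambda^2$. By Lemma 6.1,
$$\operatorname{rank}c\le\operatorname{codim}\Lambda^1+\operatorname{codim}\Lambda^2<\infty.\qquad∎$$

### 6.3. Conclusion of the proof

Applied to diagonal matrices, Theorem 6.2 embeds $k^{\mathbb N}/k^{(\mathbb N)}$ in the cokernel of $\varphi^2_{B_0,A}$. This space has uncountable dimension. By (2.5) and Clifford's theorem, $B_0$ is a finite direct sum of irreducible admissible representations of $\mathcal G$. One of the summands $B$ therefore satisfies part (1).

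For part (2), let $c$ be the identity matrix. Represent $\varepsilon(c)$ by an exact sequence $0\to A\to X\to Y\to B_0\to0$ of smooth representations. The complex $[X\to Y]$, in degrees $-1$ and $0$, has admissible cohomology.

Suppose it were isomorphic in the derived category to a complex of locally admissible representations. Truncating that complex to degrees $-1$ and $0$ would give a locally admissible 2-extension of $B_0$ by $A$ with the same connecting morphism $B_0\to A[2]$. This contradicts Theorem 6.2. ∎

## 7. Proof of Corollary D

Let $\mathcal G=\mathrm{GL}_n(F)$, with Levi subgroup $M=\mathrm{GL}_2(F)^2\times\mathrm{GL}_{n-4}(F)$. Write $\operatorname{Ind}$ for parabolic induction from $M$, and $\operatorname{Ord}$ for ordinary parts with respect to the opposite parabolic. Let $\mathrm{lf}(M)$ be the category of smooth representations of $M$ that are locally finite under the centre. It contains $\mathrm{ladm}(M)$. We use three known facts.

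- The functor $\operatorname{Ord}:\mathrm{sm}(\mathcal G)\to\mathrm{lf}(M)$ is right adjoint to $\operatorname{Ind}$ [Vi, Cor. 7.3].
- Both functors preserve admissibility and local admissibility, and $\operatorname{Ord}\operatorname{Ind}A\cong A$ for admissible $A$ [Em1].
- On locally admissible representations, the derived functors of $\operatorname{Ord}$, computed in $\mathrm{sm}(\mathcal G)$, are Emerton's functors $H^i\!\operatorname{Ord}$ [HMS, Thm. A].

Emerton's conjecture says that $H^\bullet\!\operatorname{Ord}$ is a universal $\delta$-functor on $\mathrm{ladm}(\mathcal G)$. Assume it. By the third fact, injective objects of $\mathrm{ladm}(\mathcal G)$ are then $\operatorname{Ord}$-acyclic in $\mathrm{sm}(\mathcal G)$.

Take $A$ and $B_0$ as in §6.2 for the group $M$. Let $J^\bullet$ be an injective resolution of $\operatorname{Ind}A$ in $\mathrm{ladm}(\mathcal G)$, and put $O=\operatorname{Ord}J^\bullet$. This complex computes the derived functor of $\operatorname{Ord}$ in both categories. Derived adjunction therefore identifies $\varphi^2_{\operatorname{Ind}B_0,\operatorname{Ind}A}$ with the comparison map
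$$\operatorname{Hom}_{D^+(\mathrm{ladm}(M))}(B_0,O[2])\to\operatorname{Hom}_{D^+(\mathrm{lf}(M))}(B_0,O[2]).$$

Put $O'=\tau_{\ge1}O$. The triangle $A\to O\to O'$ gives, in both derived categories, an exact sequence
$$\operatorname{Hom}(B_0,O'[1])\to\operatorname{Ext}^2(B_0,A)\to\operatorname{Hom}(B_0,O[2])\to\operatorname{Hom}(B_0,O'[2]).$$
The comparison map is bijective on the first term, which equals $\operatorname{Hom}(B_0,H^1O)$. The last term sits in an exact sequence
$$0\to\operatorname{Ext}^1(B_0,H^1O)\to\operatorname{Hom}(B_0,O'[2])\to\operatorname{Hom}(B_0,H^2O).$$
A full exact inclusion is injective on $\operatorname{Ext}^1$, so the comparison map is injective on the last term.

If the comparison map were surjective on the third term, the four lemma would make
$$\operatorname{Ext}^2_{\mathrm{ladm}(M)}(B_0,A)\to\operatorname{Ext}^2_{\mathrm{lf}(M)}(B_0,A)$$
surjective. But the centre of $M$ acts trivially on (6.2), so every $\varepsilon(c)$ is defined in $\mathrm{lf}(M)$. Taking $c$ of infinite rank contradicts Theorem 6.2. Hence $\varphi^2_{\operatorname{Ind}B_0,\operatorname{Ind}A}$ is not surjective. ∎
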